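\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}

\def\T{{\mathrm{\scriptscriptstyle T}}}
\def\RR{\mathbb{R}}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\ff{\mathrm{f}}
\def\ee{\mathrm{e}}
\def\ud{\,\mathrm{d}}
\def\bfs{\mathbf{s}}
\def\bft{\mathbf{t}}
\def\bfj{\mathbf{j}}
\def\Acal{\mathcal{A}}
\def\Bcal{\mathcal{B}}
\def\Ecal{\mathcal{E}}
\def\Ical{\mathcal{I}}
\def\Kcal{\mathcal{K}}
\def\Lcal{\mathcal{L}}
\def\Ncal{\mathcal{N}}
\def\Rcal{\mathcal{R}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{\bf Five Chi-Square Tests Give the Fixed-domain Posterior Contraction Rates for the Mat\'ern Model with Nugget}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

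\begin{abstract}
In a spatial Gaussian process regression observed with noise on a bounded domain, the microergodic parameter and the nugget can be learned from the data even when the range cannot. Li, Sun and Zhu obtained posterior contraction rates for these two parameters in the Mat\'ern model under stratified sampling, through a long analysis of higher-order quadratic variations. We give a short, self-contained proof of their theorem in every dimension and for every smoothness. A dimension count produces subspaces of contrasts on which the three covariance parameters act through three different powers of the scale. By the pigeonhole principle these effects cannot cancel at all of four scales, and five ordinary chi-square tests then suffice for Schwartz's argument. The same proof gives the faster rate $n^{-d/(4\nu+2d)}(\log n)^{1/2}$ for the microergodic parameter and needs no smoothness of the regression functions.
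\end{abstract}

\section{Introduction} \label{sec:intro}

A standard model for point-referenced spatial data is
\begin{align} \label{eq:model}
Y(\bfs)=\ff(\bfs)^\T\beta+X(\bfs)+\varepsilon(\bfs),\qquad \bfs\in[0,1]^d .
\end{align}
Here $\ff=(\ff_1,\ldots,\ff_p)^\T$ is known, $\beta\in\RR^p$, and $X$ is a centered Gaussian process with covariance $\theta K_{\alpha,\nu}(\bfs-\bft)$. The errors $\varepsilon(\bfs)\sim\Ncal(0,\tau)$ are independent of each other and of $X$, and $\tau$ is called the nugget. The data are the values $Y_n\in\RR^n$ of $Y$ on a design $S_n=\{\bfs_1,\ldots,\bfs_n\}$, and $F_n$ denotes the $n\times p$ matrix with rows $\ff(\bfs_i)^\T$. The leading example is the isotropic Mat\'ern family \citep{Stein99},
\begin{align} \label{eq:matern}
K_{\alpha,\nu}(x)=\frac{2^{1-\nu}}{\Gamma(\nu)}\Big(\frac{\|x\|}{\alpha}\Big)^{\nu}\Kcal_\nu(\alpha\|x\|)
=c_{\nu,d}\int_{\RR^d}\frac{\ee^{\imath w^\T x}}{(\alpha^2+\|w\|^2)^{r}}\ud w,\qquad r=\nu+\frac d2,
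\end{align}
where $\Kcal_\nu$ is the modified Bessel function and $c_{\nu,d}=\Gamma(r)/\{\pi^{d/2}\Gamma(\nu)\}$. The smoothness $\nu>0$ is known. A prior is placed on the microergodic parameter $\theta$, the inverse range $\alpha$, the nugget $\tau$ and the coefficients $\beta$.

Two features make this model hard to analyze under fixed-domain asymptotics. The first is the range, which has no consistent estimator for $d\le3$ \citep{Zhang04} but has one for $d\ge5$ \citep{And10}. The second is the nugget. Without it, the posterior of $\theta$ contracts at the parametric rate for $d\le3$ \citep{Li22}. With it, the maximum likelihood estimator of $\theta$ converges only at the rate $n^{-d/(4\nu+2d)}$. This was shown by \citet{Chen00} for the Ornstein--Uhlenbeck process, and by \citet{Tang21} for grids under a hypothesis on the eigenvalues of the covariance matrix.

The Bayesian problem with a nugget was treated by \citet{LSZ}, abbreviated LSZ below. They give a general contraction theorem conditional on the existence of good estimators (their Theorem 2), and from it explicit rates for the Mat\'ern model (their Theorem 4). The latter says that for every $d$, every stratified design and every $M_n\to\infty$,
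\begin{align} \label{eq:LSZ}
\Pi\Big(|\theta/\theta_0-1|<M_n n^{-\frac{d}{8\nu+2d}+\varrho}\log n,\ \ |\tau/\tau_0-1|<M_nn^{-\frac12}\log n \Bigm| Y_n\Big)\to1
\end{align}
almost surely, where $\varrho>0$ reflects the tails of the prior. Their estimators are the higher-order quadratic variations of \citet{Loh15}, \citet{Loh21} and \citet{LohSun23}. Controlling them takes design-dependent differencing weights, separate Bessel expansions for integer and noninteger $\nu$, bounds on high derivatives of the kernel, and several Frobenius norm estimates.

More recently, \citet{Cas26b} has developed an efficiency theory for a wide class of Gaussian fields, with or without noise. It shows that no design carries more information about $\theta$ than the rate $n^{-d/(4\nu+2d)}$ allows, that designs without large gaps attain this order, and it includes asymptotic normality of the posterior. That paper also reports concurrent minimax rates by Qaqish et al. The exponent $d/(4\nu+2d)$ is therefore not new, on or off the grid. As presented in its main text, Castruccio's theory rests on the Fisher information, local asymptotic normality and a global separation condition, with nuisance parameters confined to a compact set.

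Our contribution is an elementary proof of \eqref{eq:LSZ}, and of the general theorem of LSZ, that uses none of these results. Like LSZ, we follow the testing scheme of \citet{Sch65}; see \citet{GvdV17}. Both of its ingredients become much simpler.

First, the polynomial lower bound on the evidence follows from a single matrix inequality. The idea of deriving such a bound from a comparison of spectral densities is due to LSZ. We remove the diagonalization and eigenvalue perturbation arguments from its proof.

Second, and this is the main point, we do not estimate $\theta$ or $\tau$. A test may use the true covariance matrix, so there is no bias to compute. It is enough to find a large subspace of contrasts whose variances under the alternative are all larger, or all smaller, than under the truth. For this, the variances need only be understood up to constant factors. We show that five subspaces, chosen in advance, serve for all alternatives at once, so no covering of the parameter space is needed either.

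The devices used to build these subspaces are familiar. Removing $\beta$ by contrasts is the idea behind restricted likelihood \citep{PT71}. Annihilating polynomials underlies the quadratic variations cited above, and bounding the eigenvalues of a kernel by polynomial approximation goes back to \citet{Weyl12}. Bump functions are a standard source of lower bounds for Mat\'ern kernels; see for instance \citet{Kar22}. That the range enters at a higher order than $\theta$ is exploited by \citet{And10} and \citet{Cas26a}. To our knowledge, the reduction to five fixed tests by a pigeonhole argument is new.

Section \ref{sec:general} states the general theory, Section \ref{sec:matern} constructs the tests and gives the Mat\'ern rates, and Section \ref{sec:discussion} comments on the method. The Supplementary Material that follows contains all proofs.

\section{General Theory for Posterior Contraction on a Fixed Domain} \label{sec:general}

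Write $\eta=(\theta,\alpha,\tau,\beta)\in(0,\infty)^3\times\RR^p$, and let $\PP_\eta$ and $\EE_\eta$ refer to Model \eqref{eq:model} with parameter $\eta$. Then $Y_n\sim\Ncal(F_n\beta,\Sigma_\eta)$ with $\Sigma_\eta=\theta K_{\alpha,\nu}(S_n)+\tau I_n$, where $K_{\alpha,\nu}(S_n)$ has entries $K_{\alpha,\nu}(\bfs_i-\bfs_j)$. The subscript $0$ marks the true parameter $\eta_0$. The log-likelihood, the likelihood ratio and the posterior under a prior $\Pi$ are
\begin{gather*}
\Lcal_n(\eta)=-\tfrac12(Y_n-F_n\beta)^\T\Sigma_\eta^{-1}(Y_n-F_n\beta)-\tfrac12\log\det\Sigma_\eta,\\
\Lambda_n(\eta)=\ee^{\Lcal_n(\eta)-\Lcal_n(\eta_0)},\qquad
\Pi(\Acal\mid Y_n)=\int_{\Acal}\Lambda_n\ud\Pi\Big/\int\Lambda_n\ud\Pi .
\end{gather*}
Positive constants $c,C$ may change from line to line. All constants, and the meaning of ``large $n$'', may depend on $\nu,d,p,\eta_0$, the prior and the constants in the assumptions. They never depend on $n$, on the design $S_n$ or on $\eta$.

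\begin{assumption} \label{a:model}
The points of $S_n\subset[0,1]^d$ are distinct, and $|\ff_l|\le C_\ff$ on $[0,1]^d$ for $l=1,\ldots,p$.
\end{assumption}

\begin{assumption} \label{a:spectral}
The covariance has a spectral density: $\theta K_{\alpha,\nu}(x)=\int\ee^{\imath w^\T x}f_{\theta,\alpha}(w)\ud w$. For some $L,\kappa>0$ and all $\alpha$ near $\alpha_0$, we have $\sup_w|f_{\theta_0,\alpha}(w)/f_{\theta_0,\alpha_0}(w)-1|\le L|\alpha/\alpha_0-1|^\kappa$.
\end{assumption}

\begin{assumption} \label{a:prior}
The prior $\Pi$ is a fixed probability measure whose density is continuous and positive at $\eta_0$.
\end{assumption}

These follow from Assumptions 1--3 of LSZ. The spectral density enters through the identity
\begin{align} \label{eq:form}
v^\T\Sigma_\eta v=\tau\|v\|^2+\int_{\RR^d}|\widehat v(w)|^2f_{\theta,\alpha}(w)\ud w,\qquad \widehat v(w)=\sum_{i=1}^nv_i\ee^{\imath w^\T\bfs_i},\quad v\in\RR^n .
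\end{align}

\begin{theorem}[Evidence Lower Bound] \label{thm:evidence}
Let Assumptions \ref{a:model}--\ref{a:prior} hold, and put $\gamma=p+2+1/\kappa$. There is a constant $D>0$ such that for large $n$,
\[
\PP_0\Big(\int\Lambda_n\ud\Pi<Dn^{-\gamma}\Big)\le\ee^{-n/8}.
\]
\end{theorem}

Theorem 1 of LSZ is the same bound with the larger exponent $3p+2+2/\kappa$ and the larger exceptional probability $3\exp(-\log^2n)$.

Given positive sequences $\epsilon_{1n}$ and $\epsilon_{2n}$, let
\[
\Bcal_n=\{\eta:\ |\theta/\theta_0-1|<\epsilon_{1n},\ |\tau/\tau_0-1|<\epsilon_{2n}\}.
\]

\begin{assumption} \label{a:test}
There are parameter sets $\Ecal_n$ and tests $\phi_n=\phi_n(Y_n)\in\{0,1\}$ such that for large $n$, both $\EE_0\phi_n$ and $\sup_{\eta\in\Ecal_n\setminus\Bcal_n}\EE_\eta(1-\phi_n)$ are at most $Cn^{-\gamma-2}$.
\end{assumption}

\begin{assumption} \label{a:tail}
These sets satisfy $\Pi(\Ecal_n^c)\le Cn^{-\gamma-2}$ for large $n$.
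\end{assumption}

\begin{theorem}[General Contraction Rates] \label{thm:general}
Under Assumptions \ref{a:model}--\ref{a:tail}, the posterior exists almost surely, $\EE_0\Pi(\Bcal_n^c\mid Y_n)\le Cn^{-2}$, and $\Pi(\Bcal_n\mid Y_n)\to1$ almost surely under $\PP_0$.
\end{theorem}

Theorem 2 of LSZ is the case $\epsilon_{jn}=M_nn^{-b_j}\log n$, where $b_j>0$ and $M_n\to\infty$; one may assume $M_n\le\log n$. They require $\Pi(\Ecal_n^c)\le n^{-(3p+4+2/\kappa)}$, which implies Assumption \ref{a:tail}. They also require estimators $\widehat\theta_n,\widehat\tau_n$ for which the rejection regions $\{|\widehat\theta_n/\theta_0-1|\ge\epsilon_{1n}/2\}$ and $\{|\widehat\tau_n/\tau_0-1|\ge\epsilon_{2n}/2\}$ have error probabilities at most $\exp(-c_jn^{b_j}\epsilon_{jn})=n^{-c_jM_n}$, $j=1,2$, under $\eta_0$ and on $\Ecal_n\setminus\Bcal_n$. The indicator of the union of the two regions then satisfies Assumption \ref{a:test}. (LSZ state this requirement for fixed radii and apply it at the radii $\epsilon_{jn}$. We read it as they apply it. This point does not affect Section \ref{sec:matern}, where the tests are constructed.)

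\section{Chi-Square Tests for Isotropic Mat\'ern} \label{sec:matern}

From now on the covariance is \eqref{eq:matern}, and the design is the stratified design of LSZ.

\begin{assumption} \label{a:design}
We have $n=m^d$, and each cell $\prod_{j=1}^d[(i_j-1)/m,i_j/m)$, $1\le i_1,\ldots,i_d\le m$, contains exactly one point of $S_n$, in an arbitrary position.
\end{assumption}

\subsection{Construction of Tests} \label{sec:tests}

For $v\in\RR^n$ define
\[
J_t(v,\alpha)=\int_{\RR^d}\frac{|\widehat v(w)|^2}{(\alpha^2+\|w\|^2)^t}\ud w,
\qquad\text{so that}\qquad
v^\T\Sigma_\eta v=\tau\|v\|^2+c_{\nu,d}\,\theta J_r(v,\alpha).
\]
The first lemma supplies many contrasts that behave as if $\widehat v$ were concentrated at frequencies $\|w\|$ of order $k$.

\begin{lemma} \label{lem:subspace}
Let Assumption \ref{a:design} hold. There is a constant $A$, depending only on $\nu$ and $d$, with the following property. For each integer $k$ with $4(p+r+2)\le k\le m/4$, there is a subspace $V_k\subset\RR^n$ of dimension $N_k\ge k^d/4$, orthogonal to the columns of $F_n$, such that
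\[
A^{-1}nk^{-2t}\le J_t(v,\alpha)\le A\,nk^{-2t}
\]
for all unit vectors $v\in V_k$, all $0<\alpha\le k$ and $t\in\{r,r+1\}$.
\end{lemma}

On $V_k$, the process and the noise have comparable variances when $k$ is of the order of
\[
R=\lceil n^{1/(2r)}\rceil=\lceil n^{1/(2\nu+d)}\rceil .
\]
We use four scales of this order and one of the order of the sampling frequency. For an integer constant $B$, fixed in Lemma \ref{lem:detect}, put
\[
\Rcal_n=\{R,\ BR,\ B^2R,\ B^3R,\ \lfloor m/4\rfloor\},\qquad
\delta_k=\lambda\Big(\frac{\log n}{k^d}\Big)^{1/2},\qquad \lambda=\{32(p+5)\}^{1/2}.
\]
Both $R$ and $m/R$ grow like positive powers of $n$. Hence for large $n$, every $k\in\Rcal_n$ is admissible in Lemma \ref{lem:subspace} and satisfies $k\ge R\ge\alpha_0$ and $\delta_k\le1/4$. Let the columns of the matrix $H_k$ be a basis of $V_k$ with $H_k^\T\Sigma_0H_k=I_{N_k}$. Our test is
\begin{align} \label{eq:test}
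\phi_n=\Ical\big(|T_k-1|>\delta_k\text{ for some }k\in\Rcal_n\big),\qquad T_k=\|H_k^\T Y_n\|^2/N_k,
\end{align}
where $\Ical$ is the indicator function. Under $\PP_0$, the statistic $N_kT_k$ has exactly the $\chi^2_{N_k}$ distribution.

The power of the test is governed by the variance ratio $Q_\eta(v)=v^\T\Sigma_\eta v/v^\T\Sigma_0v$. We say that $\eta$ is \emph{detected at scale $k$} if
\[
Q_\eta\ge1+3\delta_k\ \text{ on all of }V_k\setminus\{0\},\qquad\text{or}\qquad Q_\eta\le1-3\delta_k\ \text{ on all of }V_k\setminus\{0\}.
\]
In the rest of this section, $\Bcal_n$ has the radii
\begin{align} \label{eq:radii}
\epsilon_{1n}=Mn^{-d/(4\nu+2d)}(\log n)^{1/2},\qquad \epsilon_{2n}=Mn^{-1/2}(\log n)^{1/2}.
\end{align}

\begin{lemma} \label{lem:detect}
Let Assumption \ref{a:design} hold. The constants $B$ and $M$ can be chosen so that for large $n$, every $\eta\notin\Bcal_n$ with $\alpha\le R$ is detected at some scale in $\Rcal_n$.
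\end{lemma}

\begin{theorem} \label{thm:test}
Let Assumption \ref{a:design} hold, and take $B$ and $M$ from Lemma \ref{lem:detect}. For large $n$, the test \eqref{eq:test} satisfies
\[
\EE_0\phi_n\le10n^{-(p+5)},\qquad \sup_{\eta\notin\Bcal_n,\ \alpha\le R}\EE_\eta(1-\phi_n)\le n^{-(p+5)} .
\]
\end{theorem}

\subsection{Explicit Rates for the Microergodic and Nugget Parameters} \label{sec:rates}

\begin{theorem}[Contraction Rates for Isotropic Mat\'ern] \label{thm:main}
Let $d\ge1$ and $\nu>0$, and let the covariance be given by \eqref{eq:matern}. Let Assumptions \ref{a:model}, \ref{a:prior} and \ref{a:design} hold, and suppose that
\begin{align} \label{eq:alphatail}
\Pi\big(\alpha>n^{1/(2\nu+d)}\big)\le Cn^{-(p+5)} .
\end{align}
Then, with the radii \eqref{eq:radii} and $M$ from Lemma \ref{lem:detect}, $\sup_{S_n}\EE_0\Pi(\Bcal_n^c\mid Y_n)\le Cn^{-2}$, the supremum being over all stratified designs. Consequently
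\[
\Pi\big(|\theta/\theta_0-1|<\epsilon_{1n},\ |\tau/\tau_0-1|<\epsilon_{2n}\bigm| Y_n\big)\to1
\]
almost surely under $\PP_0$, uniformly over sequences of stratified designs.
\end{theorem}

This contains Theorem 4 of LSZ in full. Their hypotheses include Assumptions \ref{a:model}, \ref{a:prior} and \ref{a:design}. They also require prior mass at least $1-n^{-(3p+6)}$ for a sieve on which $\alpha\le n^{\rho}$, for some $\rho<1/(4\nu+d)$, and this implies \eqref{eq:alphatail}. Finally, the radii \eqref{eq:radii} are eventually smaller than those in \eqref{eq:LSZ}. We do not need the differentiability of $\ff$, or their tail conditions on $\|\beta\|^2/\theta$, $\tau/\theta$ and $1/\alpha$. In particular, the diffuse inverse gamma priors in the simulations of LSZ, which fall outside their sufficient conditions, are covered.

A sixth test removes the last tail condition. This supplement is not used for Theorem \ref{thm:main}.

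\begin{proposition} \label{prop:notail}
Theorem \ref{thm:main} remains true without condition \eqref{eq:alphatail}.
\end{proposition}

\section{Discussion} \label{sec:discussion}

Several scales are used because the effect of the range is not always negligible. Even for a fixed $\alpha\ne\alpha_0$, it changes the variance ratio on $V_R$ by an amount of order $R^{-2}$, which exceeds the resolution $\delta_R$ when $d\ge5$. The pigeonhole argument treats this effect as a third signal, and so covers all dimensions at once.

The method has two limitations. The tests depend on $\eta_0$, so they are tools for the proof and do not replace the quadratic variation estimators in practice. Also, bounds up to constant factors give rates but no limiting distribution, for which we refer to \citet{Cas26b}.

\bigskip
\setcounter{section}{0}
\setcounter{equation}{0}
\renewcommand{\thesection}{S\arabic{section}}
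\renewcommand{\theequation}{S.\arabic{equation}}

\begin{center}
{\bf\Large Supplementary Material}
\end{center}

We write $A_1\preceq A_2$ when $A_2-A_1$ is positive semidefinite. The only concentration inequality we use is
\begin{align} \label{eq:chi}
\Pr\{\chi^2_N\ge(1+\delta)N\}\le\ee^{-N\delta^2/8},\qquad \Pr\{\chi^2_N\le(1-\delta)N\}\le\ee^{-N\delta^2/8},\qquad 0<\delta\le1 .
\end{align}
It follows from the Chernoff bound $\exp[-N\{x-\log(1+x)\}/2]$ with $x=\pm\delta$, since $x-\log(1+x)\ge x^2/4$ on $(-1,1]$.

\section{Proof of Theorem \ref{thm:general}}

The evidence $\int\Lambda_n\ud\Pi$ is positive and has $\PP_0$-mean one, so the posterior exists almost surely. (If $\int\tau^{-n/2}\ud\Pi<\infty$, as LSZ assume, it exists for every $Y_n$, because $\ee^{\Lcal_n(\eta)}\le\tau^{-n/2}$.) We have
\[
\Pi(\Bcal_n^c\mid Y_n)\le\phi_n+\Ical\Big(\int\Lambda_n\ud\Pi<Dn^{-\gamma}\Big)+\frac{n^\gamma}{D}\int_{\Bcal_n^c}(1-\phi_n)\Lambda_n\ud\Pi .
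\]
Take expectations, using Theorem \ref{thm:evidence} and $\EE_0\{(1-\phi_n)\Lambda_n(\eta)\}=\EE_\eta(1-\phi_n)$:
\[
\EE_0\Pi(\Bcal_n^c\mid Y_n)\le\EE_0\phi_n+\ee^{-n/8}+\frac{n^\gamma}{D}\Big\{\sup_{\Ecal_n\setminus\Bcal_n}\EE_\eta(1-\phi_n)+\Pi(\Ecal_n^c)\Big\}\le Cn^{-2}.
\]
By Markov's inequality and a union bound, for every $\epsilon>0$ and $N\ge1$,
\begin{align} \label{eq:as}
\PP_0\Big\{\sup_{n\ge N}\Pi(\Bcal_n^c\mid Y_n)>\epsilon\Big\}\le\frac{C}{\epsilon N}.
\end{align}
This gives the almost sure convergence. \qed

\section{Proof of Theorem \ref{thm:evidence}}

Let $\Acal_n$ be the set on which $|\theta/\theta_0-1|$, $|\tau/\tau_0-1|$, $|\alpha/\alpha_0-1|^\kappa$ and $\|\beta-\beta_0\|$ are all at most $1/n$. By Assumption \ref{a:prior}, $\Pi(\Acal_n)\ge cn^{-\gamma}$ for large $n$. For $\eta\in\Acal_n$, both $\tau/\tau_0$ and $f_{\theta,\alpha}/f_{\theta_0,\alpha_0}$ lie in $[\ee^{-C/n},\ee^{C/n}]$, by Assumption \ref{a:spectral}. Hence \eqref{eq:form} gives
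\[
\ee^{-C/n}\Sigma_0\preceq\Sigma_\eta\preceq\ee^{C/n}\Sigma_0 .
\]
Put $Z=\Sigma_0^{-1/2}(Y_n-F_n\beta_0)$ and $\mu=\Sigma_0^{-1/2}F_n(\beta-\beta_0)$. Then $Z\sim\Ncal(0,I_n)$ under $\PP_0$, and $\|\mu\|^2\le pC_\ff^2/(\tau_0n)$ since $\tau_0I_n\preceq\Sigma_0$. The matrix inequality bounds both the determinant and the quadratic form in $\Lcal_n(\eta)$:
\[
-2\log\Lambda_n(\eta)\le C+\ee^{C/n}(\|Z\|+\|\mu\|)^2-\|Z\|^2 .
\]
On the event $\|Z\|^2\le2n$, the right side is at most a constant, uniformly over $\Acal_n$. On that event, therefore, $\int\Lambda_n\ud\Pi\ge c\,\Pi(\Acal_n)\ge Dn^{-\gamma}$. By \eqref{eq:chi}, the event has probability at least $1-\ee^{-n/8}$. \qed

\section{Proof of Theorem \ref{thm:main}} \label{sec:proof.main}

By \eqref{eq:matern}, the ratio $f_{\theta_0,\alpha}/f_{\theta_0,\alpha_0}$ lies between $1$ and $(\alpha_0/\alpha)^{2r}$. So Assumption \ref{a:spectral} holds with $\kappa=1$, and $\gamma+2=p+5$. For $\Ecal_n=\{\alpha\le R\}$, Theorem \ref{thm:test} gives Assumption \ref{a:test}, and \eqref{eq:alphatail} gives Assumption \ref{a:tail}. Now apply Theorem \ref{thm:general}. No constant depends on the designs, including the one in \eqref{eq:as}, and this is the asserted uniformity. \qed

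\section{Proof of Theorem \ref{thm:test}} \label{sec:proof.test}

Since $H_k^\T F_n=0$, we have $H_k^\T Y_n\sim\Ncal(0,H_k^\T\Sigma_\eta H_k)$ under $\PP_\eta$. The Rayleigh quotient of this covariance matrix at a vector $a$ is $Q_\eta(H_ka)$. Hence $N_kT_k$ is distributed as $\sum_{j=1}^{N_k}q_jZ_j^2$, where the $Z_j$ are independent standard normal variables and each $q_j$ is a value of $Q_\eta$ on $V_k$. Note also that $N_k\delta_k^2/8\ge(p+5)\log n$.

Under $\PP_0$ all $q_j$ equal one, and \eqref{eq:chi} at the five scales gives the first bound. For the second, let $\eta$ be detected at the scale $k\in\Rcal_n$ provided by Lemma \ref{lem:detect}. Write $\delta=\delta_k\le1/4$. If $\phi_n=0$ then $|T_k-1|\le\delta$. According to the direction of detection, this forces
\[
\frac1{N_k}\sum_jZ_j^2\le\frac{1+\delta}{1+3\delta}\le1-\delta
\qquad\text{or}\qquad
\frac1{N_k}\sum_jZ_j^2\ge\frac{1-\delta}{1-3\delta}\ge1+\delta .
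\]
In either case the probability is at most $n^{-(p+5)}$ by \eqref{eq:chi}. \qed

\subsection{Proof of Lemma \ref{lem:subspace}} \label{sec:proof.subspace}

We find a space $W$ of dimension $k^d$ on which the lower bound holds, and then a large subspace of $W$ on which the upper bound holds. The constants in this proof depend only on $\nu$ and $d$.

\medskip
\noindent\underline{\sc Lower bound.}
Fix a smooth function $\psi\ge0$ that is supported in $[1/16,15/16]^d$ and equals one on $[1/8,7/8]^d$. For real coefficients $a=(a_\bfj)$, $\bfj\in\{0,\ldots,k-1\}^d$, put
\begin{align} \label{eq:bumps}
h(x)=\sum_\bfj a_\bfj\,\psi(kx-\bfj),\qquad v=(h(\bfs_1),\ldots,h(\bfs_n))^\T,
\end{align}
and let $W$ be the space of all such $v$. The bumps have disjoint supports. Each equals one on a cube of side $3/(4k)$, which contains at least $\{3m/(4k)-2\}^d\ge\{m/(4k)\}^d$ whole cells of the design. Therefore
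\begin{align} \label{eq:sample}
\|v\|^2\ge n(4k)^{-d}\|a\|^2,
\end{align}
and in particular $\dim W=k^d$.

Write $h(x)=\int\widetilde h(w)\ee^{\imath w^\T x}\ud w$, so that $\|v\|^2=\sum_iv_ih(\bfs_i)=\int\widehat v\,\widetilde h$. Fix an integer $b$ with $2b\ge r+1$. For $\alpha\le k$ and $t\in\{r,r+1\}$ we have $(\alpha^2+\|w\|^2)^t\le k^{2t}(1+\|w\|^2/k^2)^{2b}$. The Cauchy--Schwarz inequality and Plancherel's theorem give, with $\Delta$ the Laplacian,
\begin{align*}
\|v\|^4&\le k^{2t}J_t(v,\alpha)\int|\widetilde h(w)|^2(1+\|w\|^2/k^2)^{2b}\ud w\\
&=(2\pi)^{-d}k^{2t}J_t(v,\alpha)\,\big\|(1-k^{-2}\Delta)^bh\big\|_{L^2}^2 .
\end{align*}
The supports being disjoint, the last squared norm equals $k^{-d}\|a\|^2\|(1-\Delta)^b\psi\|_{L^2}^2$. By \eqref{eq:sample} this is at most $C\|v\|^2/n$. Hence $J_t(v,\alpha)\ge c\,nk^{-2t}\|v\|^2$ for all $v\in W$.

\medskip
\noindent\underline{\sc Upper bound.}
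Let $\ell=\lfloor k/4\rfloor$, so that $\ell\ge k/8$ and $\ell\ge r+1$. Let $U$ consist of the vectors in $W$ that are orthogonal to the columns of $F_n$ and to $(P(\bfs_i))_{i\le n}$ for every polynomial $P$ of total degree less than $\ell$. Then $\dim U\ge k^d-p-\ell^d\ge k^d/2$. Let $(u_j)$ be an orthonormal basis of $U$.

For fixed $w$, the Taylor polynomial $P_w$ of degree $\ell-1$ of $x\mapsto\ee^{\imath w^\T x}$ at the origin satisfies
\[
|\ee^{\imath w^\T x}-P_w(x)|\le\frac{(\sqrt d\,\|w\|)^\ell}{\ell!}\le\big(8\ee\sqrt d\,\|w\|/k\big)^\ell,\qquad x\in[0,1]^d .
\]
The value $\widehat u_j(w)$ does not change when $\ee^{\imath w^\T\bfs_i}$ is replaced by $\ee^{\imath w^\T\bfs_i}-P_w(\bfs_i)$. Bessel's inequality, applied with and without this replacement, and then $\ell\ge r+1$, give
\[
\sum_j|\widehat u_j(w)|^2\le n\min\big\{1,\ \big(8\ee\sqrt d\,\|w\|/k\big)^{2r+2}\big\}.
\]
Consider the nonnegative quadratic form $\Psi(v)=k^{2r}J_r(v,0)+k^{2r+2}J_{r+1}(v,0)$ on $U$. After the substitution $w=k\xi$, its trace satisfies
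\[
\sum_j\Psi(u_j)\le nk^d\int_{\RR^d}\min\big\{1,(8\ee\sqrt d\,\|\xi\|)^{2r+2}\big\}\big(\|\xi\|^{-2r}+\|\xi\|^{-2r-2}\big)\ud\xi=C_1nk^d .
\]
Here $C_1<\infty$, because the integrand is bounded and $2r>d$. So at most $k^d/4$ eigenvalues of $\Psi$ exceed $4C_1n$. Let $V_k$ be the span of the eigenvectors for the other eigenvalues. Then $\dim V_k\ge k^d/4$, and $J_t(v,\alpha)\le J_t(v,0)\le4C_1nk^{-2t}$ for all unit $v\in V_k$. \qed

\subsection{Proof of Lemma \ref{lem:detect}} \label{sec:proof.detect}

Fix $\eta\notin\Bcal_n$ with $\alpha\le R$, and put
\[
z_1=\theta/\theta_0-1,\qquad z_2=\tau/\tau_0-1,\qquad z_3=(\alpha_0^2-\alpha^2)/R^2,\qquad z_*=\max_j|z_j| .
\]

\noindent\underline{\sc Three powers of the scale.}
Let $R\le k\le m/4$, and let $v\in V_k$ be a unit vector. By the mean value theorem in the variable $\alpha^2$, there is an $\bar\alpha$ between $\alpha$ and $\alpha_0$ such that
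\[
v^\T(\Sigma_\eta-\Sigma_0)v=c_{\nu,d}(\theta-\theta_0)J_r(v,\alpha)+(\tau-\tau_0)+c_{\nu,d}\,\theta_0\,r\,(\alpha_0^2-\alpha^2)J_{r+1}(v,\bar\alpha).
\]
Lemma \ref{lem:subspace} applies at $\alpha$, $\bar\alpha$ and $\alpha_0$, and we have $2^{-2r}\le nR^{-2r}\le1$. In particular $\tau_0\le v^\T\Sigma_0v\le C$. Dividing by $v^\T\Sigma_0v$, we obtain
\begin{align} \label{eq:three}
Q_\eta(v)-1=g_1y_1+g_2y_2+g_3y_3,\qquad y_1=z_1\Big(\frac Rk\Big)^{2r},\quad y_2=z_2,\quad y_3=z_3\Big(\frac Rk\Big)^{2r+2},
\end{align}
where $G^{-1}\le g_j\le G$ for an integer constant $G$. The weights $g_j$ depend on $v$, but the terms $y_j$ do not. Set $B=(4G^2)^2$.

\medskip
\noindent\underline{\sc The four coarse scales.}
Call two of the terms $y_j$ \emph{tied} at scale $k$ if both are nonzero and the ratio of their absolute values lies in the open interval $(1/(4G^2),4G^2)$. This ratio is proportional to $k^{\pm2}$, $k^{\pm2r}$ or $k^{\pm(2r+2)}$, and $2r>1$. So it changes by a factor of at least $B$ between any two of the scales $R,BR,B^2R,B^3R$, and each pair is tied at no more than one of them.

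There are three pairs and four scales. Hence at one of these scales, say $k$, no pair is tied. There the largest term $y_j$ in absolute value satisfies $|y_j|\ge4G^2|y_i|$ for $i\ne j$. By \eqref{eq:three}, for every unit $v\in V_k$,
\[
\sgn(y_j)\{Q_\eta(v)-1\}\ge\frac{|y_j|}G-2G\,\frac{|y_j|}{4G^2}=\frac{|y_j|}{2G}\ge c_*z_*,\qquad c_*=\frac{B^{-3(2r+2)}}{2G}.
\]
Since $\delta_k\le\delta_R$, the parameter $\eta$ is detected at this scale whenever $z_*\ge3\delta_R/c_*$.

\medskip
\noindent\underline{\sc The fine scale.}
Suppose now that $z_*<3\delta_R/c_*$. Let $k=\lfloor m/4\rfloor\ge m/8$, and set $M=8^{d/2}\lambda G(3+6G/c_*)$. By \eqref{eq:radii},
\[
\delta_R\le\lambda\epsilon_{1n}/M,\qquad \delta_k\le8^{d/2}\lambda\epsilon_{2n}/M .
\]
The first inequality gives $|z_1|<\epsilon_{1n}$. As $\eta\notin\Bcal_n$, it follows that $|y_2|\ge\epsilon_{2n}\ge G(3+6G/c_*)\delta_k$. On the other hand, since $2r\ge d/2$,
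\[
\max(|y_1|,|y_3|)\le\frac{3\delta_R}{c_*}\Big(\frac Rk\Big)^{d/2}=\frac{3\delta_k}{c_*}.
\]
By \eqref{eq:three}, $\sgn(y_2)\{Q_\eta(v)-1\}\ge|y_2|/G-6G\delta_k/c_*\ge3\delta_k$ for every unit $v\in V_k$. So $\eta$ is detected at the scale $\lfloor m/4\rfloor$. \qed

\medskip
The proof of Theorem \ref{thm:main} is now complete.

\section{Proof of Proposition \ref{prop:notail}}

Add the scale $k_*=\lceil R^{1/2}\rceil$ to $\Rcal_n$. We show that for large $n$, every $\eta$ with $\alpha>R$ is detected at $R$ or at $k_*$. Sections \ref{sec:proof.main} and \ref{sec:proof.test} then apply with $\Ecal_n$ equal to the whole parameter space, and with $12$ in place of $10$.

Write $K=K_{\alpha,\nu}(S_n)$. We claim that
\begin{align} \label{eq:flat}
\|K\|_{\mathrm{op}}\le C\,v^\T Kv\qquad\text{for all }\alpha>R\text{ and all unit }v\in V_R .
\end{align}
By \eqref{eq:matern}, $K_{\alpha,\nu}(x)=\alpha^{-2\nu}K_{1,\nu}(\alpha x)$ and $K_{1,\nu}(0)=1$. Also $0<K_{1,\nu}(x)\le C\ee^{-\|x\|/2}$, since $\Kcal_\nu(t)\sim\{\pi/(2t)\}^{1/2}\ee^{-t}$ as $t\to\infty$. A ball of radius $t$ contains at most $(2tm+2)^d$ design points. Bounding the operator norm by the largest row sum gives
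\[
\|K\|_{\mathrm{op}}\le C\alpha^{-2\nu}\sum_{l\ge0}\ee^{-l/2}\{2(l+1)m/\alpha+2\}^d\le C\alpha^{-2\nu}\max(1,n\alpha^{-d}).
\]
If $R<\alpha\le m$, Lemma \ref{lem:subspace} gives $J_r(v,\alpha)\ge(R/\alpha)^{2r}J_r(v,R)\ge A^{-1}n\alpha^{-2\nu-d}$, and \eqref{eq:flat} follows. If $\alpha>m$, recall that $v$ has the form \eqref{eq:bumps} with $k=R$ and $\psi\ge0$. So $v_iv_j<0$ only when $\bfs_i$ and $\bfs_j$ lie in different bumps, and then $\|\bfs_i-\bfs_j\|\ge1/(8R)$. Hence $\alpha^{2\nu}v^\T Kv\ge1-Cn\ee^{-m/(16R)}\ge1/2$ for large $n$, and \eqref{eq:flat} follows again.

Suppose that $\alpha>R$ and that $\eta$ is not detected at $R$. Then some unit $v\in V_R$ has $v^\T\Sigma_\eta v\le2v^\T\Sigma_0v\le C$, and \eqref{eq:flat} gives $\|\Sigma_\eta\|_{\mathrm{op}}\le C$. By Lemma \ref{lem:subspace}, every unit $u\in V_{k_*}$ has $u^\T\Sigma_0u\ge c\,nk_*^{-2r}\ge c\,n^{1/2}$. Thus $Q_\eta\le Cn^{-1/2}\le1-3\delta_{k_*}$ on $V_{k_*}\setminus\{0\}$, and $\eta$ is detected at $k_*$. \qed

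\end{document}
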